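# A Baire category proof of the Aguilera–Müller theorem on $\Sigma_1^{M_n(\mathbb R)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilera and Müller proved that $\Sigma_1^{M_n(\mathbb R)}$ is $\Game^{\mathbb R}\Pi^1_{n+1}$ for even $n$ and $\Game^{\mathbb R}\Sigma^1_{n+1}$ for odd $n$. We give a short proof by showing that both sides arise from one projective pointclass under a category quantifier. The proof needs no model-building games, no direct limit of mice, and no determinacy for games on the reals. It assumes only that $M_n^\sharp(\mathbb R)$ exists for the given $n$.

## 1. Introduction

We work in ZFC, with $\mathbb R=\omega^\omega$. Fix $n<\omega$ and put
$$
(\Gamma,\Lambda)=\begin{cases}(\Pi^1_{n+1},\ \Sigma^1_{n+2})&n\text{ even},\\ (\Sigma^1_{n+1},\ \Pi^1_{n+2})&n\text{ odd}.\end{cases}
$$

The class $\Game^{\mathbb R}\Gamma$ consists of the sets
$$\{x:\text{I wins the game on $\mathbb R$ with payoff }A_x\},$$
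where $A\subseteq\mathbb R\times\mathbb R^\omega$ is in $\Gamma$. The class $\Game\Gamma$ is defined likewise with integer moves. The class $\Sigma_1^{M_n(\mathbb R)}$ consists of the sets of reals that are $\Sigma_1$-definable over $M_n(\mathbb R)$, using a name for $\mathbb R$ and a predicate for the extender sequence.

**Previous results.** Martin and Steel [MaS] proved $\Sigma_1^{L(\mathbb R)}=\Game^{\mathbb R}\Pi^1_1$. Steel [S95] analysed $\Sigma_1$-definability over $M_n$. Aguilera and Müller [AM, Theorem 1.2] proved that if $M_k^\sharp(\mathbb R)$ exists for all $k$, then
$$\Sigma_1^{M_n(\mathbb R)}=\Game^{\mathbb R}\Gamma .$$
Their local version [AM, Theorem 3.1] assumes that $M_n^\sharp(\mathbb R)$ exists and that $\Pi^1_{n+1}$ games on $\mathbb R$ are determined.

I know of no other proof for $n\geq1$. Theirs obtains one inclusion from two games in which a player builds the theory of a premouse. For even $n$ it then assembles an $\mathbb R$-premouse as a direct limit and proves it iterable. The other inclusion uses determinacy of games on $\mathbb R$, which is derived separately from $M_{n+1}^\sharp(\mathbb R)$.

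**What is new.** Give $\mathbb R^\omega$ the product of the *discrete* topology on $\mathbb R$. Its basic open sets are $[p]=\{g:p\subset g\}$ for $p\in\mathbb R^{<\omega}$. It is completely metrizable, so the Baire category theorem holds. All topological terms below refer to this space, and "almost all" means "comeager many". For purposes of definability, we identify elements of $\mathbb R^\omega$ with reals as usual.

Let $\forall^*\Lambda$ be the class of sets $\{x:P_x\text{ is comeager}\}$, where $P\subseteq\mathbb R\times\mathbb R^\omega$ is in $\Lambda$.

> **Theorem.** If $M_n^\sharp(\mathbb R)$ exists, then
> $$\Sigma_1^{M_n(\mathbb R)}=\forall^*\Lambda=\Game^{\mathbb R}\Gamma .$$

This contains both versions of the Aguilera–Müller theorem and removes the determinacy hypothesis from the local one. The version with real parameters follows by taking sections.

The first equality comes from the forcing theorem, applied in countable hulls. The second comes from an elementary Banach–Mazur argument. Both arguments are the same for even and odd $n$.

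**Credits.** Forcing with $\mathrm{Col}(\omega,\mathbb R)$ over countable hulls, and replacing real moves by their indices, are ideas from [AM]. Lemma 1 is familiar from the theory of universally Baire sets [FMW]. Lemma 3 adapts Kechris's game formula [K78] to an uncountable alphabet. Lemmas 4 and 5 are arguments of Woodin and Steel about countable mice; see [S95] and the introduction to [Sch]. We prove all five lemmas, and use no result proved in [AM].

## 2. Conventions and quoted results

We use the premice of [S08, S10] and the iterability conventions of [AM, MSW]. For $b$ a real or a set of reals, $M_n^\sharp(b)$ is the sound iterable $b$-premouse that is not $n$-small but has only $n$-small proper initial segments. For countable premice, "iterable" means $\omega_1$-iterable. For $b=\mathbb R$, it means that the collapses of countable elementary substructures are $\omega_1$-iterable.

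Let $M_n^-(b)=M_n^\sharp(b)|\kappa$, where $\kappa$ is the critical point of the top extender. This is a rank initial segment of $M_n^\sharp(b)$, and it is a model of ZF with $n$ Woodin cardinals. Since $M_n(b)$ is obtained by iterating the top extender,
$$M_n^-(b)\lhd M_n(b)\qquad\text{and}\qquad M_n^-(b)\prec M_n(b).\tag{1}$$

Our $\Sigma_1$ formulas do not mention the top extender, so they persist upward from initial segments. By coherence, $M_n^\sharp(b)$ without its top extender lies between the two models in (1). So all three agree on $\Sigma_1$ statements about reals.

By a *mouse* we mean a countable iterable premouse whose proper initial segments are $n$-small. A mouse is *good* if it is active or satisfies ZF. In either case its universe satisfies $\mathrm{ZF}^-$. An *$\omega$-premouse* is a sound premouse over a real that projects to $\omega$.

We quote five standard results. They concern only countable premice and integer games.

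**(F1) Small forcing** (see [S08] and [SS, §1]). Let $N$ be a good mouse over a set of reals $a$, and let $g\in a^\omega$ be $N$-generic for $a^{<\omega}$. With the canonical extensions of the extenders of $N$, the model $N[g]$ is a good mouse over the real $g$, with the same Woodin cardinals. Constructing over $a$ with the restrictions of these extenders recovers the levels of $N$. If $N=M_n^\sharp(a)$, then $N[g]=M_n^\sharp(g)$.

Likewise, let $N$ be a good mouse over a real, let $\delta$ be Woodin in $N$, and let $h$ be $N$-generic for $\mathrm{Col}(\omega,\delta)$. Then $N[h]$ is a good mouse over a real coding $(N|\delta,h)$. It is active if $N$ is, and the Woodin cardinals above $\delta$ remain Woodin.

**(F2) Genericity iterations** (Woodin, Neeman; [N, Corollary 1.8], as used in [MSW, §1.3]). Let $N$ be a good mouse over a real, let $\delta$ be Woodin in $N$, and let $y\in\mathbb R$. There are a good mouse $N'$, an iteration map $i:N\to N'$ that is elementary for $\in$-formulas, and an $N'$-generic $h\subseteq\mathrm{Col}(\omega,i(\delta))$ with $y\in N'[h]$.

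**(F3) Integer determinacy** (Martin, Woodin, Neeman; [N, MSW]). If $M_n^\sharp(w)$ exists for a Turing-cofinal set of reals $w$, then all $\boldsymbol\Pi^1_{n+1}$ integer games are determined, and $M_n^\sharp(w)$ exists for every real $w$.

The remaining two facts assume the conclusion of (F3).

**(F4) Comparison** ([S95, Lemmas 1.7, 2.2, 3.1, 3.3]; see also [MSW, §2]). Steel's notion of $\Pi^1_{n+1}$-iterability, which for $n=0$ is wellfoundedness, is $\Pi^1_{n+1}$ in the codes. Let $H$ be an $n$-small $\omega$-premouse over $w$.

- If $n$ is even, then $H$ is iterable iff $H$ is $\Pi^1_{n+1}$-iterable iff $H\lhd M_n^\sharp(w)$.
- If $n$ is odd, call an $\omega$-premouse over $w$ a *candidate* if it is $\Pi^1_{n+1}$-iterable and not $n$-small, but has only $n$-small proper initial segments. Then $M_n^\sharp(w)$ is a candidate. If $H$ is iterable, it is an initial segment of every candidate.

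**(F5) Third periodicity** (Moschovakis; [Mo, 6E.1] in its uniform form, see also [K95, §39.D]). Let $B\subseteq\mathbb R\times\omega^\omega$ be in $\Gamma$. For each $w$ such that I wins the integer game $B_w$, one can choose a winning strategy $\tau_w$ so that the relation "$\tau_w$ is defined and $\tau_w(t)=j$" is in $\Game\Gamma$.

Under the conclusion of (F3) we also have
$$\Game\Gamma=\Lambda.\tag{2}$$
For $\subseteq$, count quantifiers in "I has a winning strategy" if $n$ is even, and in "II has no winning strategy" if $n$ is odd. For $\supseteq$, use payoffs that depend on only one player's moves.

## 3. Games and category

This section uses only ZFC. Fix a sufficiently large regular $\theta$. Say that $g\in\mathbb R^\omega$ is *generic for $X$* if:

- $X\prec H_\theta$ is countable and $X\cap\mathbb R=\operatorname{ran}g$;
- every dense $D\subseteq\mathbb R^{<\omega}$ with $D\in X$ contains an initial segment of $g$.

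**Lemma 1.** *For each $u\in H_\theta$, almost every $g$ is generic for some $X$ with $u\in X$.*

*Proof.* Fix Skolem functions for $H_\theta$, and let $X_g$ be the hull of $\{u\}\cup\operatorname{ran}g$. Its elements are the values $f(u,g(0),\dots,g(k-1))$ of countably many Skolem terms $f$. For each $f$, the condition

> if $f(u,g(0),\dots,g(k-1))$ is a dense subset of $\mathbb R^{<\omega}$, then it contains an initial segment of $g$

defines a dense open set of $g$. Any $g$ in all these sets meets every dense set in $X_g$. In particular it meets $\{p:r\in\operatorname{ran}p\}$ for each real $r\in X_g$, so $X_g\cap\mathbb R=\operatorname{ran}g$. ∎

For $B\subseteq\mathbb R^\omega\times\omega^\omega$, define a game $G(B)$ as follows. Player II opens with some $p_{-1}\in\mathbb R^{<\omega}$. The players then alternate, starting with I, playing pairs $(p_i,z_i)\in\mathbb R^{<\omega}\times\omega$ such that
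$$p_{i-1}\subsetneq p_i\qquad\text{and}\qquad z_i<|p_i|.$$
Player I wins if $(g,z)\in B$, where $g=\bigcup_ip_i$ and $z=(z_i)_{i<\omega}$.

**Lemma 2.** *The sets in $\Game^{\mathbb R}\Gamma$ are exactly the sets $\{x:\text{I wins }G(B_x)\}$ with $B\subseteq\mathbb R\times\mathbb R^\omega\times\omega^\omega$ in $\Gamma$.*

*Proof.* We can regard $G(B_x)$ as a game on $\mathbb R$. Ignore I's first real, and let II's first real code $p_{-1}$. Read each later real as a triple $(j,l,s)\in\omega\times\omega\times\mathbb R^\omega$. It stands for the move with $z_i=j$ in which $p_{i-1}$ is extended by the entries of $s$ to length $\max(|p_{i-1}|,j)+l+1$. This gives exactly the legal moves. The outcome $(g,z)$ is a recursive function of the run, so the payoff is in $\Gamma$.

Conversely, given $A\subseteq\mathbb R\times\mathbb R^\omega$ in $\Gamma$, let
$$B=\{(x,g,z):(x,g\circ z)\in A\}.$$
Then $B\in\Gamma$. Say that a move $(p_i,z_i)$ *names* the real $p_i(z_i)$. At each turn after the opening, the player to move can name any real. Player I wins iff the sequence of named reals is in $A_x$. So strategies translate in both directions between $G(B_x)$ and the real game $A_x$. ∎

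**Lemma 3.** *Let $B\subseteq\mathbb R^\omega\times\omega^\omega$.*

*(a) If I wins $G(B)$, then I wins the integer game $B_g$ for almost all $g$.*

*(b) Suppose that $\tau_g$ is a winning strategy for I in $B_g$ for almost all $g$, and that each set $\{g:\tau_g(t)=j\}$ has the Baire property. Then I wins $G(B)$.*

*Proof.* (a) Let $\sigma$ be a winning strategy, and let $g$ be generic for some $X\ni\sigma$. Player I plays $B_g$ while maintaining a run of $G(B)$ by $\sigma$ that has the same integer moves and has every $p_i\subset g$. Each finite stage of such a run belongs to $X$.

The sequences $p_0$ with which $\sigma$ answers the possible openings form a dense set in $X$. So I can choose an opening whose answer has $p_0\subset g$, and play the accompanying $z_0$.

Now suppose the run ends with I's move $(p_i,z_i)$, and II plays $z_{i+1}$ in $B_g$. Consider $\sigma$'s answers to all legal moves $(p_{i+1},z_{i+1})$ with this integer. The sequences $p_{i+2}$ in these answers form a set in $X$ that is dense below $p_i$. One of them is therefore an initial segment of $g$. Player I extends the run accordingly and plays the accompanying $z_{i+2}$.

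The completed run follows $\sigma$ and has outcome $(g,z)$, so $z\in B_g$. By Lemma 1, this applies to almost all $g$.

(b) Each of the countably many sets $\{g:\tau_g(t)=j\}$ agrees with an open set off a meager set. So there are dense open sets $U_0\supseteq U_1\supseteq\cdots$ such that, on $C=\bigcap_iU_i$, the strategy $\tau_g$ is winning and each map $g\mapsto\tau_g(t)$ is locally constant.

At turn $i$, with $t=(z_0,\dots,z_{i-1})$, Player I picks some $g'\in C\cap[p_{i-1}]$ and plays $z_i=\tau_{g'}(t)$. For $p_i$ she takes an initial segment of $g'$ so long that the move is legal, $[p_i]\subseteq U_i$, and
$$\tau_g(t)=z_i\quad\text{for all }g\in C\cap[p_i].$$
The outcome $(g,z)$ then has $g\in C$, and $z$ follows $\tau_g$. Hence $(g,z)\in B$. ∎

## 4. Mice over a real

In this section we assume the conclusion of (F3).

**Lemma 4.** *For each $P\in\Lambda$ there is a formula $P^*$ of set theory such that:*

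*(a) if $N$ is a mouse over a real and $N\models\mathrm{ZFC}+P^*(v)$, then $P(v)$ holds;*

*(b) if $w\in\mathbb R$, $v\in M_n^-(w)$ and $P(v)$ holds, then $M_n^-(w)\models P^*(v)$.*

*Proof.* For either parity, $P(v)$ has the form $\mathsf Q_1y_1\cdots\mathsf Q_ny_n\,\chi(v,\vec y)$, where the $\mathsf Q_i$ are real quantifiers and $\chi$ is $\Sigma^1_2$. Write $\Vdash_\delta$ for "$\mathrm{Col}(\omega,\delta)$ forces". Let $P^*(v)$ say that there are at least $n$ Woodin cardinals, and that the first $n$ of them satisfy
$$\Vdash_{\delta_1}\mathsf Q_1y_1\ \Vdash_{\delta_2}\mathsf Q_2y_2\ \cdots\ \Vdash_{\delta_n}\mathsf Q_ny_n\ \chi(v,\vec y).\tag{3}$$

*Claim.* Suppose a good mouse $N$ over a real satisfies a statement of the form (3), with any $k$ real quantifiers and Woodin cardinals $\delta_1<\dots<\delta_k$. Suppose that either $\chi$ is $\Sigma^1_2$, or $\chi$ is $\Pi^1_2$ and $N$ is active. Then $\mathsf Q_1y_1\cdots\mathsf Q_ky_k\,\chi(v,\vec y)$ is true.

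We use induction on $k$. For $k=0$, $\Sigma^1_2$ statements are upward absolute. If $N$ is active, iterating its top extender $\omega_1$ times gives a transitive model with the same reals that contains all countable ordinals. So Shoenfield absoluteness covers the $\Pi^1_2$ case.

Let $k>0$. If $\mathsf Q_1=\exists$, take any $N$-generic $h\subseteq\mathrm{Col}(\omega,\delta_1)$ and a witness $y_1\in N[h]$. If $\mathsf Q_1=\forall$, let $y_1$ be arbitrary and use (F2) at $\delta_1$ to get $y_1\in N'[h]$. In each case the extension satisfies the rest of (3) for this $y_1$, at the remaining Woodin cardinals or their images. By (F1), the induction hypothesis applies to it. This proves the claim, and hence (a).

For (b), suppose $P^*(v)$ fails in $M_n^-(w)$. Then it fails in $M_n^\sharp(w)$. The collapses are homogeneous, so negation commutes with each $\Vdash_{\delta_i}$. Thus $M_n^\sharp(w)$ satisfies (3) with the dual quantifiers and with $\neg\chi$. The claim gives $\neg P(v)$. ∎

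**Lemma 5.** *For each $\Sigma_1$ formula $\psi$, the set $\{(w,i)\in\mathbb R\times\omega:M_n^-(w)\models\psi(i)\}$ is in $\Lambda$.*

*Proof.* Let $H$ be the collapse of the $\Sigma_1$ hull of $\{w\}$ in $M_n^-(w)$. It is an $n$-small iterable premouse, since it embeds $\Sigma_1$-elementarily into $M_n^-(w)$. It is an $\omega$-premouse, since it is its own $\Sigma_1$ hull of $\{w\}$.

The models $H$, $M_n^-(w)$ and $M_n^\sharp(w)$ agree about $\psi(i)$. By (F4) and upward persistence, $M_n^-(w)\models\psi(i)$ is therefore equivalent to the following.

- For even $n$: some $n$-small $\Pi^1_{n+1}$-iterable $\omega$-premouse over $w$ satisfies $\psi(i)$.
- For odd $n$: every candidate over $w$ satisfies $\psi(i)$.

These statements are $\Sigma^1_{n+2}$ and $\Pi^1_{n+2}$, respectively. ∎

## 5. Proof of the theorem

Assume that $M=M_n^\sharp(\mathbb R)$ exists. Suppose $g$ is generic for some $X\ni M$. Put $a=\operatorname{ran}g$, and write $\bar N$ for the image of $N\in X$ under the transitive collapse. By elementarity and the iterability of $M$, we have $\bar M=M_n^\sharp(a)$. Also $g$ is $\bar M$-generic for $a^{<\omega}$. So (F1) gives
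$$\bar M[g]=M_n^\sharp(g)\qquad\text{and}\qquad M_n^-(a)[g]=M_n^-(g).\tag{4}$$
By Lemma 1, every real is in the range of such a $g$. Hence (F3) applies, and we may use (F5), (2) and Section 4.

### Step 1. $\Sigma_1^{M_n(\mathbb R)}\subseteq\forall^*\Lambda$.

Let $\varphi$ be $\Sigma_1$. In the language of premice over $g$, let $\psi(i)$ be the $\Sigma_1$ formula

> some level of the hierarchy constructed over $\operatorname{ran}g$, using the restrictions of my extenders, satisfies $\varphi(g(i))$.

By Lemma 5, the relation
$$P(x,g)\iff\exists i\,\big(g(i)=x\ \wedge\ M_n^-(g)\models\psi(i)\big)$$
is in $\Lambda$. If $g$ is generic for some $X\ni x,M$, then
$$P(x,g)\iff M_n^-(a)\models\varphi(x)\iff M_n(\mathbb R)\models\varphi(x).$$
The first equivalence follows from (4) and (F1), and the second from elementarity and (1). By Lemma 1, $P_x$ is comeager if $M_n(\mathbb R)\models\varphi(x)$, and meager otherwise.

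### Step 2. Sections of $\Lambda$ sets have the Baire property, and $\forall^*\Lambda\subseteq\Sigma_1^{M_n(\mathbb R)}$.

Let $P\subseteq\mathbb R\times\mathbb R^\omega$ be in $\Lambda$, let $P^*$ be as in Lemma 4, and fix $x$. For each $N\trianglelefteq M_n^-(\mathbb R)$ satisfying ZF, define the open set
$$U_N=\bigcup\{[p]:p\Vdash^N_{\mathbb R^{<\omega}}P^*(\check x,\dot g)\},$$
where $\dot g$ names the generic sequence. If $g$ is generic for some $X\ni x,N,M$, then elementarity and the forcing theorem give
$$g\in U_N\iff\bar N[g]\models P^*(x,g).$$
By (F1), $\bar N[g]$ is a mouse over a real and satisfies ZFC. So by Lemma 4(a), the right side implies $P(x,g)$. For $N=M_n^-(\mathbb R)$ the converse also holds, by (4) and Lemma 4(b). Lemma 1 now gives, for each such $N$,
$$U_N\subseteq P_x=U_{M_n^-(\mathbb R)}\qquad\text{modulo a meager set.}\tag{5}$$
In particular, $P_x$ has the Baire property.

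We claim that $P_x$ is comeager iff $M_n(\mathbb R)$ satisfies the $\Sigma_1$ statement

> some proper initial segment $N$ satisfies ZF and $\ \emptyset\Vdash^N_{\mathbb R^{<\omega}}P^*(\check x,\dot g)$.

If $P_x$ is comeager, then $U_{M_n^-(\mathbb R)}$ is dense by (5), so $M_n^-(\mathbb R)$ is a witness. Conversely, if there is a witness, then by (1) there is one with $N\lhd M_n^-(\mathbb R)$. For this $N$ we have $U_N=\mathbb R^\omega$, so $P_x$ is comeager by (5).

### Step 3. $\forall^*\Lambda=\Game^{\mathbb R}\Gamma$.

Let $B\subseteq\mathbb R\times\mathbb R^\omega\times\omega^\omega$ be in $\Gamma$. Whenever I wins the integer game $B_{x,g}$, let $\tau_{x,g}$ be the winning strategy given by (F5). By (2) and Step 2, each set $\{g:\tau_{x,g}(t)=j\}$ has the Baire property. So Lemma 3 gives, for every $x$,
$$\text{I wins }G(B_x)\iff\text{I wins }B_{x,g}\text{ for almost all }g.$$
As $B$ ranges over $\Gamma$, the left side defines exactly the sets in $\Game^{\mathbb R}\Gamma$, by Lemma 2. The right side defines exactly the sets in $\forall^*\Lambda$, by (2). This proves the theorem. ∎

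**Remark.** If $M_k^\sharp(\mathbb R)$ exists for all $k$, as in [AM, Theorem 1.2], then (F5) is unnecessary. Step 2 then gives the Baire property for all projective subsets of $\mathbb R^\omega$, so projective uniformization supplies the strategies in Step 3.
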